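\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{A Short Stability Proof for Dynamic Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a broadcast station that serves randomly arriving packets
with coding actions of different durations. Neely, Saber Tehrani, and
Zhang proved that two max-weight algorithms keep such a system rate
stable throughout its code-constrained capacity region. We give a short
proof of their theorem that treats both algorithms at once and includes
the boundary of the region. The proof subtracts the accumulated arrival
noise from the backlog and sums one inequality for the squared norm of
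the remainder. Its only outside ingredient is the strong law of large
numbers for the arrivals.
\end{abstract}

\section{Introduction}

Consider a station that broadcasts to users who hold some of each
other's packets. If each of two users holds the packet that the other
requests, one XOR serves both. If three users form a cycle of such
requests, two XORs serve all three. These are instances of \emph{index
coding} \cite{birk-kol}. When requests keep arriving, the station must
choose again and again among codes that take different amounts of time
and drain different queues.

Neely, Saber Tehrani, and Zhang \cite{ntz} give two max-weight rules for
this choice. Their main theorem \cite[Theorem 3]{ntz} says that if any
algorithm using the allowed codes is rate stable, then so are these two.
Their proof has four parts. A compactness argument extracts a stationary
randomized policy from a stabilizing algorithm. A conditional drift
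bound is derived for frames of variable length. A result on ratios of
expectations \cite{sno} compares the second rule with the randomized
policy. Finally, a separate convergence theorem (see \cite{neely-wp1})
turns second moment bounds into a probability 1 limit.

Max-weight scheduling and its quadratic Lyapunov analysis go back to
Tassiulas and Ephremides \cite{tass}, and several routes to stability
are known in related models. Expected drift, which also underlies the
recent finite-time bounds in \cite{liu-tan-xu}\cite{liang-tang-xu},
quickly gives convergence in mean, but needs a further probabilistic
argument for almost sure convergence. Work in \cite{walton-xu} obtains
convergence in mean from Blackwell's approachability theorem
\cite{blackwell}. Sample path results use fluid limits \cite{dai-prab},
the geometry of the cones in which each action is selected
\cite{armony}\cite{cone}, or comparison with a lookahead policy over
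blocks of slots \cite{universal}. Work in \cite{fluct} bounds the
distance between the backlog and a fluid trajectory in terms of the
cumulative arrival noise. That bound is sharper than the estimate used
here, and its proof is much longer.

Our proof needs none of the four parts of the original, and no
martingales, fluid limits, or blocks of slots. We apply the quadratic
Lyapunov function to the \emph{centered backlog}, which is the backlog
minus the accumulated arrival noise. The random arrivals cancel from its
increments, so there is no expectation to take. The price is an error
term proportional to the accumulated noise, and the law of large numbers
makes this term negligible. The same centered backlog also supplies the
one property of the capacity region that we need.

The ingredients have precedents. Checking one direction at a time and
then expanding a squared norm is the pattern of Blackwell's argument
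\cite{blackwell}. Separating accumulated noise from a recursion is
familiar in stochastic approximation \cite{kushner}. Closest in spirit
are \cite{fluct} and the work of Valls and Leith \cite{valls}, who view
queues as perturbations of a sequence of Lagrange multipliers. Our
contribution is the short argument that combines these ideas, which we
have not seen elsewhere.

Section \ref{section:model} gives the model and defines the centered
backlog. Section \ref{section:main} proves the main theorem. Section
\ref{section:more}, which is not needed for that proof, recovers the
description of the capacity region in \cite{ntz} and relaxes the
assumptions on the traffic.

\section{The Dynamic Index Coding Problem} \label{section:model}

We use the model of \cite{ntz}. There are $M$ traffic types, each with
its own queue. The arrival vectors $\bv{A}(t)\in\{0,1\}^M$ are i.i.d.\
over slots $t\in\{0,1,2,\ldots\}$, with mean $\bv{\lambda}$. The station
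has a finite nonempty set $\cA$ of coding actions. Action $\alpha$ lasts
$T(\alpha)\in\{1,\ldots,T_{max}\}$ slots and can deliver
$\mu_m(\alpha)\in\{0,\ldots,\mu_{max}\}$ packets of type $m$. Below,
$\norm{\cdot}$ is the Euclidean norm, and inequalities and maxima of
vectors are taken entrywise.

Actions $\alpha[0],\alpha[1],\ldots$ are performed in consecutive
\emph{frames}. Frame $r$ begins on slot $t[r]$, where $t[0]=0$ and
$t[r+1]=t[r]+T(\alpha[r])$. From a finite initial value
$\bv{Q}[0]\geq\bv{0}$, the backlog vector evolves by:
\begin{equation} \label{eq:queue}
\bv{Q}[r+1]=\max\big[\bv{Q}[r]-\bv{\mu}(\alpha[r]),\bv{0}\big]
 +\sum_{\tau=t[r]}^{t[r+1]-1}\bv{A}(\tau)
\end{equation}
The queues are \emph{rate stable} if $\bv{Q}[r]/r\to\bv{0}$ with
probability 1. The \emph{code-constrained capacity region}
$\Lambda_{\cA}$ consists of those $\bv{\lambda}$ for which some
algorithm with actions in $\cA$ achieves rate stability.

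We use a single result from probability theory.

\begin{fact} \label{fact:lln}
(Strong Law of Large Numbers) With probability 1,
$\frac{1}{t}\sum_{\tau=0}^{t-1}\bv{A}(\tau)\to\bv{\lambda}$ as
$t\to\infty$.
\end{fact}

\subsection{The Centered Backlog}

Define the \emph{accumulated noise} $\bv{E}[r]$ and the \emph{centered
backlog} $\bv{Z}[r]$ by:
\[
\bv{E}[r]\triangleq\sum_{\tau=0}^{t[r]-1}(\bv{A}(\tau)-\bv{\lambda}),
\qquad \bv{Z}[r]\triangleq\bv{Q}[r]-\bv{E}[r]
\]
We have $r\leq t[r]\leq rT_{max}$. Hence, on any sample path where the
limit in Fact \ref{fact:lln} holds, and however the actions are chosen:
\begin{equation} \label{eq:noise}
\bv{E}[r]/r\to\bv{0}
\end{equation}

Define the \emph{surplus} of action $\alpha$ and the \emph{unused
service} on frame $r$ by:
\begin{align*}
\bv{s}(\alpha)&\triangleq\bv{\mu}(\alpha)-\bv{\lambda}T(\alpha)\\
\bv{u}[r]&\triangleq\max\big[\bv{\mu}(\alpha[r])-\bv{Q}[r],\bv{0}\big]
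\end{align*}
The maximum in \eqref{eq:queue} equals
$\bv{Q}[r]-\bv{\mu}(\alpha[r])+\bv{u}[r]$, and the arrivals enter
$\bv{Q}$ and $\bv{E}$ alike. The increment of $\bv{Z}$ is therefore:
\begin{equation} \label{eq:step}
\bv{v}[r]\triangleq\bv{Z}[r+1]-\bv{Z}[r]=\bv{u}[r]-\bv{s}(\alpha[r])
\end{equation}
Each $u_m[r]$ lies in $[0,\mu_{max}]$, and is zero unless
$Q_m[r]<\mu_{max}$. Thus, with
$C\triangleq\sqrt{M}\mu_{max}+\max_{\alpha\in\cA}\norm{\bv{s}(\alpha)}$:
\begin{equation} \label{eq:bounds}
\norm{\bv{v}[r]}\leq C,\qquad \bv{Q}[r]\cdot\bv{u}[r]\leq C^2
\end{equation}

\section{Stability of Max-Weight Code Selection} \label{section:main}

\subsection{A Property of the Capacity Region}

\begin{lem} \label{lem:direction}
If $\bv{\lambda}\in\Lambda_{\cA}$, then:
\begin{equation} \label{eq:direction}
\max_{\alpha\in\cA}\ \bv{q}\cdot\bv{s}(\alpha)\geq0
\quad\text{for every vector }\bv{q}\geq\bv{0}
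\end{equation}
\end{lem}

\begin{IEEEproof}
Take a stabilizing algorithm, and fix one sample path on which both
$\bv{Q}[r]/r\to\bv{0}$ and \eqref{eq:noise} hold. On this path
$\bv{Z}[r]/r\to\bv{0}$. Given $\bv{q}\geq\bv{0}$, let $w$ be the maximum
in \eqref{eq:direction}. Since $\bv{q}\cdot\bv{u}[r]\geq0$, summing
\eqref{eq:step} over $R$ frames gives
$\bv{q}\cdot(\bv{Z}[R]-\bv{Z}[0])\geq-Rw$. Divide by $R$ and let
$R\to\infty$ to get $w\geq0$.
\end{IEEEproof}

Condition \eqref{eq:direction} involves only $\bv{\lambda}$ and the
action set, so it can be used on any sample path of any algorithm.

\subsection{The Two Algorithms}

On each frame $r$, the algorithms of \cite{ntz} select $\alpha[r]$ as
follows, with any rule for ties.
\begin{itemize}
\item \textbf{Algorithm 1:} Maximize
$\bv{Q}[r]\cdot(\bv{\mu}(\alpha)-\bv{\lambda}T(\alpha))$ over
$\alpha\in\cA$.
\item \textbf{Algorithm 2:} Maximize
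$\bv{Q}[r]\cdot\bv{\mu}(\alpha)/T(\alpha)$ over $\alpha\in\cA$.
\end{itemize}

\begin{thm} \label{thm:main}
(Theorem 3 of \cite{ntz}) For every $\bv{\lambda}\in\Lambda_{\cA}$, each
of Algorithms 1 and 2 gives $\bv{Q}[r]/r\to\bv{0}$ with probability 1.
\end{thm}

\begin{IEEEproof}
Algorithm 1 maximizes $\bv{Q}[r]\cdot\bv{s}(\alpha)$. Algorithm 2
maximizes $\bv{Q}[r]\cdot\bv{s}(\alpha)/T(\alpha)$, because this differs
from its objective by the constant $\bv{Q}[r]\cdot\bv{\lambda}$. Both
maxima are non-negative by Lemma \ref{lem:direction}. So under either
algorithm $\bv{Q}[r]\cdot\bv{s}(\alpha[r])\geq0$, and then
\eqref{eq:step} and \eqref{eq:bounds} give
$\bv{Q}[r]\cdot\bv{v}[r]\leq C^2$. Using
$\bv{Z}[r]=\bv{Q}[r]-\bv{E}[r]$, we obtain:
\begin{align*}
&\norm{\bv{Z}[r+1]}^2-\norm{\bv{Z}[r]}^2\\
&\qquad=2\bv{Q}[r]\cdot\bv{v}[r]-2\bv{E}[r]\cdot\bv{v}[r]
        +\norm{\bv{v}[r]}^2\\
&\qquad\leq3C^2+2C\norm{\bv{E}[r]}
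\end{align*}
Fix a sample path on which \eqref{eq:noise} holds, an event of
probability 1. The last line is then $o(r)$, so summing over
$r\in\{0,\ldots,R-1\}$ gives $\norm{\bv{Z}[R]}^2=o(R^2)$. Hence
$\bv{Q}[R]/R=\bv{Z}[R]/R+\bv{E}[R]/R\to\bv{0}$.
\end{IEEEproof}

\section{Consequences of the Proof} \label{section:more}

\subsection{The Code-Constrained Capacity Region}

In \cite{ntz}, the following description of $\Lambda_{\cA}$ is an input
to the stability proof. Here it is a consequence.

\begin{cor}
(Theorem 2 of \cite{ntz}) We have $\bv{\lambda}\in\Lambda_{\cA}$ exactly
when some probability distribution $p$ on $\cA$ satisfies:
\begin{equation} \label{eq:region}
\bv{\lambda}\leq
\frac{\sum_{\alpha\in\cA}p(\alpha)\bv{\mu}(\alpha)}
     {\sum_{\alpha\in\cA}p(\alpha)T(\alpha)}
\end{equation}
\end{cor}

\begin{IEEEproof}
The proof of Theorem \ref{thm:main} uses $\bv{\lambda}\in\Lambda_{\cA}$
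only through \eqref{eq:direction}, so these two conditions are
equivalent. Inequality \eqref{eq:region} says that
$\sum_{\alpha}p(\alpha)\bv{s}(\alpha)\geq\bv{0}$, which implies
\eqref{eq:direction}. If no such $p$ exists, the compact convex hull of
the vectors $\bv{s}(\alpha)$ is disjoint from the closed non-negative
orthant. Strict separation gives a vector $\bv{q}$ with
$\max_{\alpha}\bv{q}\cdot\bv{s}(\alpha)
<\inf_{\bv{y}\geq\bv{0}}\bv{q}\cdot\bv{y}$. The infimum is then finite,
which forces $\bv{q}\geq\bv{0}$ and makes the infimum zero. Thus
\eqref{eq:direction} fails.
\end{IEEEproof}

\subsection{More General Traffic}

The proofs above use only two properties of the arrivals: they are
non-negative, and they satisfy the limit in Fact \ref{fact:lln}. Theorem
\ref{thm:main} therefore holds, with the same proof, for every
non-negative stationary ergodic arrival process of finite mean, even one
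of infinite variance.

Algorithm 2 does not use $\bv{\lambda}$, so it also makes sense for
traffic that has no long-term rate. We can then center its backlog at
the backlog of a competing schedule.

\begin{thm} \label{thm:arbitrary}
Fix any sequence $\bv{A}(t)\in\{0,1\}^M$ and any initial backlog. If
some sequence of actions gives $\bv{Q}[r]/r\to\bv{0}$, then so does
Algorithm 2.
\end{thm}

\begin{IEEEproof}
See Appendix A.
\end{IEEEproof}

The competing actions may depend on future arrivals. For related
adversarial guarantees with one decision per slot, see
\cite{universal}\cite{liang-modiano}. Applied to each sample path,
Theorem \ref{thm:arbitrary} proves the Algorithm 2 part of Theorem
\ref{thm:main} without even using Fact \ref{fact:lln}.

\section{Conclusions}

Both max-weight algorithms for dynamic index coding are rate stable for
one reason: on every frame they choose an action whose backlog-weighted
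surplus is non-negative. Once the arrival noise is subtracted from the
backlog, this property gives stability by a single telescoping sum on
each sample path. The $O(1/(1-\rho))$ bound on average backlog at load
$\rho<1$, which \cite{ntz} proves separately from its stability theorem,
is not addressed by this argument.

\section*{Appendix A --- Proof of Theorem \ref{thm:arbitrary}}

Let $K\triangleq\sqrt{M}\max[T_{max},\mu_{max}]$. For any sequence of
actions, spread the deliveries of each frame evenly over its slots. That
is, for slot $t$ in frame $r$, define:
\begin{align*}
\bv{b}(t)&\triangleq(\bv{\mu}(\alpha[r])-\bv{u}[r])/T(\alpha[r])\\
\bv{X}(t)&\triangleq\bv{Q}[0]
 +\sum_{\tau=0}^{t-1}(\bv{A}(\tau)-\bv{b}(\tau))
\end{align*}
Then $\bv{X}(t[r])=\bv{Q}[r]$. Within a frame, each queue receives at
most $T_{max}$ packets and loses at most $\mu_{max}$, so
$\norm{\bv{X}(t)-\bv{Q}[r]}\leq K$ for $t$ in frame $r$. Since
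$r\leq t<(r+1)T_{max}$, the conditions $\bv{Q}[r]/r\to\bv{0}$ and
$\bv{X}(t)/t\to\bv{0}$ are equivalent.

Use unstarred symbols for Algorithm 2 and starred symbols for the
competing actions. Put $\bv{D}(t)=\bv{X}(t)-\bv{X}^*(t)$. Then
$\bv{D}(0)=\bv{0}$, and the increment $\bv{D}(t+1)-\bv{D}(t)$ is
$\bv{\delta}(t)=\bv{b}^*(t)-\bv{b}(t)$, which has norm at most $K$. For
slot $t$ in frame $r$ of Algorithm 2:
\begin{align*}
\bv{Q}[r]\cdot\bv{b}^*(t)
&\leq\max_{\alpha\in\cA}\frac{\bv{Q}[r]\cdot\bv{\mu}(\alpha)}{T(\alpha)}\\
&=\bv{Q}[r]\cdot\bv{b}(t)+\frac{\bv{Q}[r]\cdot\bv{u}[r]}{T(\alpha[r])}
\end{align*}
Hence $\bv{Q}[r]\cdot\bv{\delta}(t)\leq M\mu_{max}^2\leq K^2$. Also
$\norm{\bv{D}(t)-\bv{Q}[r]}\leq K+\norm{\bv{X}^*(t)}$. Therefore:
\begin{align*}
&\norm{\bv{D}(t+1)}^2-\norm{\bv{D}(t)}^2\\
&\quad=2\bv{Q}[r]\cdot\bv{\delta}(t)
 +2(\bv{D}(t)-\bv{Q}[r])\cdot\bv{\delta}(t)+\norm{\bv{\delta}(t)}^2\\
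&\quad\leq5K^2+2K\norm{\bv{X}^*(t)}
\end{align*}
The last line is $o(t)$ by hypothesis. Summing gives
$\norm{\bv{D}(t)}^2=o(t^2)$, and so
$\bv{X}(t)/t=\bv{D}(t)/t+\bv{X}^*(t)/t\to\bv{0}$.
\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{birk-kol}
Y.~Birk and T.~Kol. Informed-source coding-on-demand (ISCOD) over
broadcast channels. \emph{Proc. IEEE INFOCOM}, 1998.

\bibitem{ntz}
M.~J. Neely, A.~Saber Tehrani, and Z.~Zhang. Dynamic index coding for
wireless broadcast networks. arXiv:1108.1977, 2011.

\bibitem{sno}
M.~J. Neely. \emph{Stochastic Network Optimization with Application to
Communication and Queueing Systems}. Morgan \& Claypool, 2010.

\bibitem{neely-wp1}
M.~J. Neely. Queue stability and probability 1 convergence via Lyapunov
optimization. arXiv:1008.3519, 2010.

\bibitem{tass}
L.~Tassiulas and A.~Ephremides. Stability properties of constrained
queueing systems and scheduling policies for maximum throughput in
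multihop radio networks. \emph{IEEE Trans. Automatic Control},
37(12):1936--1948, 1992.

\bibitem{liu-tan-xu}
Y.~Liu, V.~Y.~F. Tan, and Y.~Xu. Finite-time minimax bounds and an
optimal Lyapunov policy in queueing control. arXiv:2506.18278, 2025.

\bibitem{liang-tang-xu}
H.~Liang, C.~Tang, and Y.~Xu. Finite-time queue peak laws in stochastic
networks: Logarithmic scaling after geometric thresholds.
arXiv:2606.18218, 2026.

\bibitem{walton-xu}
N.~Walton and K.~Xu. Learning and information in stochastic networks and
queues. arXiv:2105.08769, 2021.

\bibitem{blackwell}
D.~Blackwell. An analog of the minimax theorem for vector payoffs.
\emph{Pacific J. Math.}, 6(1):1--8, 1956.

\bibitem{dai-prab}
J.~G. Dai and B.~Prabhakar. The throughput of data switches with and
without speedup. \emph{Proc. IEEE INFOCOM}, 2000.

\bibitem{armony}
M.~Armony and N.~Bambos. Queueing dynamics and maximal throughput
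scheduling in switched processing systems. \emph{Queueing Systems},
44:209--252, 2003.

\bibitem{cone}
K.~Ross, N.~Bambos, and G.~Michailidis. Cone schedules for processing
systems in fluctuating environments. arXiv:1105.0417, 2011.

\bibitem{universal}
M.~J. Neely. Universal scheduling for networks with arbitrary traffic,
channels, and mobility. arXiv:1001.0960, 2010.

\bibitem{fluct}
A.~Sharifnassab, J.~N. Tsitsiklis, and S.~J. Golestani. Fluctuation
bounds for the max-weight policy, with applications to state space
collapse. arXiv:1810.09180, 2018.

\bibitem{kushner}
H.~J. Kushner and D.~S. Clark. \emph{Stochastic Approximation Methods
for Constrained and Unconstrained Systems}. Springer, 1978.

\bibitem{valls}
V.~Valls and D.~J. Leith. Max-weight revisited: Sequences of non-convex
optimisations solving convex optimisations. arXiv:1406.0899, 2014.

\bibitem{liang-modiano}
Q.~Liang and E.~Modiano. Minimizing queue length regret under
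adversarial network models. \emph{Proc. ACM Meas. Anal. Comput. Syst.},
2(1), 2018.

\end{thebibliography}

\end{document}
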